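\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Open Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Lifetimes of holomorphic functions]{Lifetimes of holomorphic functions with respect to heat kernel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall asked whether, on a complex Lie group, the holomorphic functions that are square-integrable for the heat kernel measure at time $t+\varepsilon$ are dense among those at time $t$. I show that the answer is no in general, and I determine the closure for every connected complex Lie group, apart from countably many times. The groups fall into three classes, independently of the metric. In the last class, density fails for every $t$ and every $\varepsilon$. Exceptional times do occur, and they can be dense. On stratified groups there are none, whatever the metric.
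\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\HH_t$ be the space of entire functions on $\C^d$ that are square-integrable for the Gaussian measure $(\pi t)^{-d}e^{-|z|^2/t}\,dz$. These spaces shrink as $t$ increases. Nevertheless the monomials form an orthogonal basis for each of them, so $\HH_s$ is dense in $\HH_t$ whenever $s>t$.

Driver and Gross \cite{DG} showed that the Taylor expansion remains an isometry when $\C^d$ is replaced by any connected complex Lie group $G$ and the Gaussian by a heat kernel measure. Their theorem does not provide a dense subspace to play the part of the polynomials. In his survey \cite[Sect. 2.3]{H2}, Hall posed two problems about this. The first is to prove that, if $G$ has a faithful finite-dimensional representation, the matrix entries of holomorphic representations span a dense subspace of $\HH_t$. The second is to prove that, for arbitrary $G$, the space $\HH_{t+\varepsilon}$ is dense in $\HH_t$ for all $\varepsilon>0$.

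The published positive results that I know of use a symmetry of the metric. Hall \cite{H1} treats complexified compact groups with an inner product invariant under the compact form. Driver, Gross, and Saloff-Coste \cite{DGS1} treat graded nilpotent groups with a Laplacian adapted to the grading.

This article deals with arbitrary groups and arbitrary Hermitian inner products. The second problem has a negative answer, for two different reasons. First, each character of the central torus of $G$ has a \textbf{lifetime}, after which no nonzero function in $\HH_t$ transforms by it. I estimate the lifetimes algebraically and show that, except at countably many times, they are the only obstruction to density. (See Section 2.2.) Second, there are \textbf{exceptional times} $t$, at which even the union of all the later spaces is not dense in $\HH_t$. (See Section 2.3.)

In the other direction, I solve both problems affirmatively, at all times, for stratified groups with any inner product. (See Section 2.4.) I do not settle the first problem for general linear groups. All proofs are in Section 3.

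\section{Density results for a complex Lie group}

\subsection{Preliminaries}

Let $G$ be a connected complex Lie group. Fix a Hermitian inner product on its Lie algebra $\g$, with orthonormal basis $X_1,\dots,X_d$, and let $J$ be the complex structure. Put $\Delta_G=\sum_k[X_k^2+(JX_k)^2]$. Let $\mu_t$ be the \textbf{heat kernel measure} of $e^{t\Delta_G/4}$ at the identity, and let $\HH_t$ be the holomorphic subspace of $L^2(G,\mu_t)$, with norm $\|\cdot\|_t$. Write $|g|$ for the left-invariant Riemannian distance from $e$ to $g$. The letter $C$ denotes constants that may change from line to line.

We need three known facts. For $F\in\HH_t$,
\begin{gather}
\|F\|_t^2=\sum_{n=0}^\infty\frac{t^n}{n!}\sum_{k_1,\dots,k_n=1}^d|X_{k_1}\cdots X_{k_n}F(e)|^2,\label{taylor}\\
|F(g)|^2\le\|F\|_t^2\,e^{|g|^2/t}.\label{bound}
\end{gather}
These are Theorem 2.5 and Corollary 3.10 of \cite{DG}. Also, by the Gaussian upper bound \cite[Thm. IX.1.2]{VSC} and the at most exponential growth of volume,
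\begin{equation}\label{gauss}
\int_Ge^{a|g|^2}\,d\mu_t(g)<\infty\qquad(a<1/t).
\end{equation}

The \textbf{type} of a holomorphic function $F$ is the infimum of those $a>0$ for which $|F(g)|^2e^{-a|g|^2}$ is bounded. It is unchanged by translations. Functions in $\HH_t$ have type at most $1/t$, and functions of type less than $1/t$ belong to $\HH_t$. Thus for $s>t$ we have $\HH_s\subset\HH_t$, and $\|F\|_t\le\|F\|_s$ by (\ref{taylor}).

\begin{definition}
A time $t>0$ is \textbf{regular} if $\bigcup_{s>t}\HH_s$ is dense in $\HH_t$. Otherwise it is \textbf{exceptional}.
\end{definition}

\subsection{Lifetimes}

Let $T$ be the largest compact torus in the center of $G$, with Lie algebra $\mathfrak t$. For a character $\chi$ of $T$, let $\OO^\chi$ be the space of holomorphic functions satisfying $F(gk)=\chi(k)F(g)$ for $k\in T$. Put $\HH_t^\chi=\HH_t\cap\OO^\chi$. The \textbf{lifetime} of $\chi$ is
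\[
\tau(\chi)=\sup\{t>0:\HH_t^\chi\ne0\}\in[0,\infty],
\]
where the supremum of the empty set is $0$.

Now let
\[
\g_2=[\g,\g],\qquad\g_3=[\g,\g_2],\qquad\m=\mathfrak t+J\mathfrak t,\qquad\z=\m\cap\g_2 .
\]
Call $\chi$ \textbf{admissible} if $d\chi:\mathfrak t\to i\mathbb R$ extends to a complex-linear functional on $\g$ that vanishes on $\g_3$. The restriction $\lambda_\chi$ of this functional to $\z$ is determined by $\chi$. The $\lambda_\chi$ form a subgroup $\Lambda$ of $\z^*$, whose definition does not involve the inner product.

\begin{theorem}\label{main}
For every connected complex Lie group and every Hermitian inner product, the following hold.
\begin{enumerate}
\item[(a)] If $\chi$ is not admissible then $\tau(\chi)=0$. There is $C>0$ such that, for all admissible $\chi$,
\[
C^{-1}\|\lambda_\chi\|\le1/\tau(\chi)\le C\|\lambda_\chi\|.
\]
\item[(b)] If some lifetime lies in $(t,s)$, then $\HH_s$ is not dense in $\HH_t$.
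\item[(c)] Suppose that $t$ is regular and that $s>t$ is not a lifetime. Then the closure of $\HH_s$ in $\HH_t$ is the closed span of the spaces $\HH_t^\chi$ with $\tau(\chi)>s$. If no lifetime lies in $(t,s]$, this closure is all of $\HH_t$.
\item[(d)] There are at most countably many exceptional times.
\end{enumerate}
\end{theorem}

This sorts the groups into three classes.

\begin{theorem}\label{tri}
For every Hermitian inner product on $\g$, the following hold.
\begin{enumerate}
\item[(i)] If $\Lambda=0$, then $\HH_s$ is dense in $\HH_t$ for every regular $t$ and every $s>t$.
\item[(ii)] If $\Lambda$ is nonzero and discrete, then the finite positive lifetimes form a sequence decreasing to zero. The space $\HH_s$ is not dense in $\HH_t$ if a term of this sequence lies in $(t,s)$. It is dense if $t$ is regular and no term lies in $(t,s]$.
\item[(iii)] If $\Lambda$ is not discrete, then the lifetimes are dense in $(0,\infty)$, and $\HH_s$ is not dense in $\HH_t$ for any pair $t<s$.
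\end{enumerate}
\end{theorem}

Call $G$ \textbf{linear} if it has a faithful finite-dimensional holomorphic representation. In such a representation an element of $\z$ is both diagonalizable and nilpotent, so linear groups belong to class (i).

In the examples, $H$ is the simply connected complex Heisenberg group, with basis $X,Y,Z$ and $[X,Y]=Z$.

\begin{example}\label{reduced}
The group $H/\exp(2\pi i\Z Z)$ belongs to class (ii). If $X,Y,Z$ are orthonormal, its finite lifetimes are $\pi,\pi/2,\pi/3,\dots$. (See Section 3.6.)
\end{example}

\begin{example}\label{never}
Let $W_1,W_2$ be the standard basis of $\C^2$. Let $G$ be the quotient of $H\times\C^2$ by the group generated by the exponentials of
\[
2\pi iW_1,\qquad2\pi iW_2,\qquad2\pi i(Z+iW_1+i\sqrt2\,W_2).
\]
As a complex manifold, $G$ is $\C^2\times(\C^*)^3$. Here $\z=\C Z$, and $\lambda_\chi(Z)$ ranges over $\Z+i(\Z+\sqrt2\,\Z)$. So $G$ belongs to class (iii).
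\end{example}

In Example \ref{never} we have $\mathfrak t\cap\g_2=0$. As a real Lie group, $G$ is therefore the product of $H$, a line, and a $3$-torus, and it has a faithful \emph{continuous} finite-dimensional representation. Matrix entries of holomorphic representations have type zero, so they lie in every $\HH_s$. On this group they are not dense in any $\HH_t$, for any metric. Thus the faithful representation in Hall's first problem must be required to be holomorphic.

Example \ref{reduced} is close to earlier observations. Driver, Gross, and Saloff-Coste construct functions on $H$ that belong to $\HH_t$ for suitable $t$ \cite{DGS1}, and they study the passage to quotients in \cite{DGS2}. Aristov \cite{A} notes the quadratic exponential growth of the central coordinate in Example \ref{reduced}. He also proves that functions of \emph{exponential} type always factor through the largest linear quotient of $G$. Theorem \ref{main}(a) describes what replaces this at order two. For the positive part of Theorem \ref{main} I use the $\bar\partial$ approach to weighted approximation, which goes back to B. A. Taylor \cite{T}, together with Aristov's estimate for the distance.

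\subsection{Exceptional times}

Example \ref{reduced} might suggest repairing Hall's problem by asking only that every time be regular. This is false as well.

Let $N$ be the simply connected complex Engel group, with basis $U_1,\dots,U_4$ and nonzero brackets $[U_1,U_2]=U_3$, $[U_1,U_3]=U_4$. Let $W$ be a basis vector for $\C$. Declare the eight basis vectors of $H\times N\times\C$ to be orthonormal.

\begin{theorem}\label{jump}
Let $G$ be the quotient of $H\times N\times\C$ by the group generated by $\exp(2\pi iW)$ and $\exp(2\pi i(Z-U_4+\sqrt2\,W))$. Then $\pi/a$ is an exceptional time for every positive $a\in\Z+\sqrt2\,\Z$. In particular, the exceptional times of this Stein group are dense in $(0,\infty)$.
\end{theorem}

So the countable set in Theorem \ref{main}(d) cannot be replaced by a nowhere dense one. The point is that certain characters are still present \emph{at} the end of their lifetimes. The Heisenberg factor forces a certain entire function to decay along a ray. At time $\pi/a$ polynomial decay is enough, but afterwards the decay must be exponential. The Engel factor limits the order of that function to $2/3$, which allows the first kind of decay and forbids the second.

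\subsection{Stratified groups}

A simply connected group $G$ is \textbf{stratified} if $\g=V_1\oplus\dots\oplus V_m$ as complex vector spaces, with $[V_1,V_j]=V_{j+1}$ and $V_{m+1}=0$. Polynomials on $G$ are defined by exponential coordinates. They are matrix entries of finite-dimensional holomorphic representations.

\begin{theorem}\label{strat}
If $G$ is stratified, then for every Hermitian inner product and every $t>0$ the holomorphic polynomials are dense in $\HH_t$. In particular, every time is regular.
\end{theorem}

When the $V_j$ are orthogonal this is due to Driver, Gross, and Saloff-Coste \cite{DGS1}. See also \cite[Thm. 4.2]{EGS}. Those proofs use the invariance of $\mu_t$ under a circle of dilations, which fails for a general inner product. Note that the universal cover of the group in Theorem \ref{jump} is stratified.

\begin{problem}
Decide whether a linear complex Lie group can have an exceptional time.
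\end{problem}

I have not been able to answer this even for general simply connected nilpotent groups.

\section{Proofs}

\subsection{The central torus}

Put
\[
P_\chi F(g)=\int_T\overline{\chi(k)}F(gk)\,dk .
\]
The following is a version of Hall's averaging lemma \cite[Lem. 11]{H1}.

\begin{lemma}\label{average}
Each $P_\chi$ is a bounded projection of $\HH_t$ onto $\HH_t^\chi$, and $\HH_t$ is the closed span of the $\HH_t^\chi$.
\end{lemma}

\begin{proof}
The operator $\Delta_G$ is the sum of the squares of any real orthonormal basis. Choose one containing a basis $Y_1,\dots,Y_r$ of $\mathfrak t$. Then $\Delta_G=\Delta'+\frac12\sum Y_j^2$, where $\Delta'$ is elliptic and the two terms commute. Hence $\mu_t$ is the convolution of a probability measure on $G$ with a heat kernel on $T$. The latter is bounded above and below by positive constants. So translations by $T$ are uniformly bounded on $L^2(\mu_t)$, and therefore also strongly continuous. Fej\'er summation on $T$ finishes the proof.
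\end{proof}

Suppose that $F\in\OO^\chi$ and $F(e)=1$. For $X\in\mathfrak t$ we have $XF=d\chi(X)F$ and $(JX)F=i\,d\chi(X)F$. Thus $\lambda(X)=XF(e)$ is a complex-linear extension of $d\chi$ to $\m$, and
\begin{equation}\label{equiv}
F(g\exp X)=e^{\lambda(X)}F(g),\qquad X\in\m .
\end{equation}
By translation, (\ref{equiv}) holds for all elements of $\OO^\chi$.

\subsection{The linear quotient}

The identity component of the center is the product of $T$ and a vector group, so $M=\exp\m$ is closed. Put $Q=G/M$, with the quotient metric. Then $|q|=\min\{|g|:gM=q\}$.

A connected complex Lie group is linear if and only if it has the form $B\rtimes L$, with $B$ simply connected and solvable and $L$ the complexification of a compact group \cite[Thm. 16.3.7]{HN}.

\begin{lemma}
The group $Q$ is linear.
\end{lemma}

\begin{proof}
First, $Q$ has no central circle. If it had one, a maximal compact subgroup of its preimage in $G$ would map onto it \cite[Thm. 14.3.13]{HN}. This compact connected group acts trivially on $\m$ and on $\g/\m$, hence on $\g$. So it lies in $T\subset M$, a contradiction.

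Let $K$ be a maximal compact subgroup of $Q$ containing a compact form of a Levi subgroup. Suppose that $X,Y\in\mathfrak k$ and that $X+iY$ is central in $\mathfrak q$. Then $\operatorname{ad}X=-i\operatorname{ad}Y$ is diagonalizable, with eigenvalues that are both real and imaginary. So $X$ and $Y$ are central, and hence zero. Thus $\mathfrak l=\mathfrak k+i\mathfrak k$ is the complexification of $\mathfrak k$, and $\operatorname{ad}$ is injective on it.

Let $\mathfrak r$ be the radical of $\mathfrak q$. Then $\mathfrak q=\mathfrak r+\mathfrak l$. The elements of $\mathfrak r\cap\mathfrak l$ are central in $\mathfrak l$, so they are ad-diagonalizable, while those of $[\mathfrak q,\mathfrak r]$ are ad-nilpotent. Hence $\mathfrak r\cap\mathfrak l$ has a complement $\mathfrak b$ in $\mathfrak r$ that contains $[\mathfrak q,\mathfrak r]$. This complement is an ideal, and we obtain a covering $B\rtimes K_\C\to Q$. Since $\pi_1(Q)=\pi_1(K)$, the covering is an isomorphism.
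\end{proof}

We use the following result of Aristov \cite[Sect. 3 and Thm. 4.1]{A}. For a linear group $B\rtimes L$ there is an ideal $\mathfrak e\subset\mathfrak b$ such that the quotient Lie algebra is $(\mathfrak b/\mathfrak e)\times\mathfrak l$, with $\mathfrak b/\mathfrak e$ nilpotent. There is also a complement $\mathfrak v$ to $\mathfrak e$ in $\mathfrak b$ such that $(\eta,\xi,l)\mapsto\exp\eta\exp\xi\;l$ maps $\mathfrak e\times\mathfrak v\times L$ biholomorphically onto the group, and
\begin{equation}\label{length}
|\exp\eta\exp\xi\;l|\simeq\log(1+\|\eta\|)+\sum_j|\xi_j|^{1/w_j}+\log(1+\|l\|+\|l^{-1}\|).
\end{equation}
Here $\simeq$ means that each side is at most a constant times one plus the other. The $\xi_j$ are coordinates in a basis of $\mathfrak v\cong\mathfrak b/\mathfrak e$ adapted to the lower central series, $w_j$ is the depth of the $j$th basis vector, and $L$ is realized as an algebraic matrix group. Aristov writes the last two terms as word lengths. Their explicit forms come from \cite{Gu} and from the polar decomposition.

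There are two consequences. First, the right side of (\ref{length}) is continuous and plurisubharmonic. So $Q$, which is Stein, carries a continuous plurisubharmonic function $\ell$ with
\begin{equation}\label{ell}
|q|\le\ell(q)\le C_0(1+|q|).
\end{equation}

Second, apply (\ref{length}) to the universal cover $\tilde G$, using its Levi decomposition. Let $X\in\g_k$ be central, where $k=2$ or $3$, and write $X=\eta+\xi$. Then $\eta$ and $\xi$ commute, and only coordinates of depth at least $k$ occur in $\xi$. Therefore
\begin{equation}\label{distort}
|\exp X|\le C(1+\|X\|)^{1/k}\qquad(X\in\g_k\text{ central}),
\end{equation}
in $\tilde G$ and hence in $G$.

\subsection{The $\bar\partial$-equation}

Let $\chi$ be admissible. The kernel of $\exp:\m\to M$ lies in $\mathfrak t$, so $\chi$ extends to a holomorphic character of $M$. Call a function $u$ \textbf{equivariant} if $u(gm)=\chi(m)u(g)$ for $m\in M$. Such functions are sections of a holomorphic line bundle over $Q$, and by (\ref{equiv}) its holomorphic sections are the elements of $\OO^\chi$.

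A \textbf{weight} is a plurisubharmonic function $\varphi$ on $G$ such that
\[
\varphi(gm)=\varphi(g)+\log|\chi(m)|^2,\qquad m\in M .
\]
For such a $\varphi$, the expression $|u|^2e^{-\varphi}$ is a function on $Q$, and it defines a metric of nonnegative curvature on the bundle. Let $n=\dim Q$. If $n=0$, then $\OO^\chi$ is spanned by $\chi$, which has type zero, and Lemma \ref{exist} and Proposition \ref{approx} below are trivial. So assume $n>0$.

Let $\Pi$ be a faithful holomorphic representation of $Q$, and put $\psi=\log(1+\|\Pi\|^2)$, using the Hilbert--Schmidt norm. Since $\|\Pi(q)^{\pm1}\|\le e^{C(1+|q|)}$, we have $0\le\psi\le C(1+|q|)$. For the same reason, $i\partial\bar\partial\psi$ is at least $e^{-C(1+|q|)}$ times the left-invariant metric.

We use H\"ormander's theorem in the following form \cite[Thm. 5.1]{De}. On a Stein manifold with a K\"ahler form $\omega$, take a line bundle with a possibly singular metric of curvature at least $\omega$. Then every $\bar\partial$-closed square-integrable $(n,1)$-form $v$ with values in the bundle equals $\bar\partial u$ for some $u$ with $\|u\|\le\|v\|$.

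Take $\omega=i\partial\bar\partial\psi$, and trivialize the canonical bundle by a left-invariant form. Let $\theta\in C_c^\infty(Q)$, and let $F$ be equivariant and holomorphic over a neighborhood of the support of $\theta$. We obtain an equivariant $u$ such that $\theta F-u\in\OO^\chi$ and
\begin{equation}\label{horm}
\int_Q|u|^2e^{-\varphi-\psi}\,dq\le\int_Q|\bar\partial\theta|^2|F|^2e^{-\varphi+C(1+|q|)}\,dq,
\end{equation}
whenever the right side is finite. Here $dq$ is left Haar measure, and $C$ does not depend on $\varphi$, $\theta$, or $F$.

To pass to pointwise bounds, fix a small ball $\mathcal B$ about $0$ in a complex complement to $\m$. The map $X\mapsto g\exp(X)M$ embeds $\mathcal B$ in $Q$, with Jacobian independent of $g$. So for equivariant $u$,
\begin{equation}\label{mean}
\int_{\mathcal B}|u(g\exp X)|^2\,dX\le C\exp\Big(\sup_{|x|\le1}(\varphi+\psi)(gx)\Big)\int_Q|u|^2e^{-\varphi-\psi}\,dq .
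\end{equation}
If $u$ is holomorphic, the left side dominates a fixed multiple of $|u(g)|^2$. In particular, if $u\in\OO^\chi$, the last integral is finite, and $\varphi\le a|g|^2+C(1+|g|)$, then $u$ has type at most $a$.

\begin{lemma}\label{exist}
If there is a continuous weight $\varphi\le a|g|^2+C(1+|g|)$, then $\OO^\chi$ contains a nonzero function of type at most $a$.
\end{lemma}

\begin{proof}
This is the H\"ormander--Bombieri argument. Let $F$ be a nonvanishing holomorphic section near the identity of $Q$, and let $\theta$ be a cutoff equal to $1$ near the identity. Apply (\ref{horm}) to the weight $\varphi+n\log\|\Pi-I\|^2$. The solution $u$ is holomorphic near the identity, and the singularity of the weight forces it to vanish there. So $\theta F-u\ne0$. Now apply (\ref{mean}) to $\theta F-u$ with the weight $\varphi+n\psi$.
\end{proof}

\subsection{The size of the lifetimes}

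We prove Theorem \ref{main}(a). Put $\kappa(\chi)=1/\tau(\chi)$. By Section 2.1, $\kappa(\chi)$ is the infimum of the types of the nonzero elements of $\OO^\chi$.

Suppose that $\kappa(\chi)<a<\infty$. After a translation, there is $F\in\OO^\chi$ of type less than $a$ with $F(e)=1$. By (\ref{equiv}) and (\ref{distort}),
\[
2\re\lambda(X)\le Ca(1+\|X\|)^{2/k}+C_F,\qquad X\in\m\cap\g_k,
\]
where $C$ does not depend on $F$. Taking $k=3$ shows that $\lambda$ vanishes on $\m\cap\g_3$, so $\chi$ is admissible. Taking $k=2$ gives $\|\lambda_\chi\|\le Ca$.

Conversely, let $\chi$ be admissible. We may choose the extension $\lambda\in\g^*$ of $d\chi$ so that it vanishes on $\g_3$ and satisfies $\|\lambda|_{\g_2}\|\le C\|\lambda_\chi\|$. Indeed, its values on $\m$ and on $\z+\g_3$ are prescribed. Define it on $\g_2$ by composing with a fixed projection onto $\z+\g_3$. The definitions on $\m$ and on $\g_2$ then agree on their intersection $\z$.

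Let $p$ be the homomorphism from $\tilde G$ onto the simply connected group with Lie algebra $\g/\g_3$. Put $h=\lambda\circ\log\circ\,p$. If a path from $e$ to $g$ has left-trivialized velocity $v$, then
\[
h(g)=\int\lambda(v(\sigma))\,d\sigma+\frac12\iint_{\sigma<\sigma'}\lambda([v(\sigma),v(\sigma')])\,d\sigma\,d\sigma' .
\]
Hence $|h(g)|\le\|\lambda\|\,|g|+C\|\lambda_\chi\|\,|g|^2$. Also $h(gc)=h(g)+h(c)$ for central $c$.

Write $G=\tilde G/\Gamma$. On $\Gamma$, the function $\re h$ is a homomorphism. It vanishes on $\Gamma\cap\exp\m$, since that group lies in $\exp\mathfrak t$. So it is a homomorphism on $\pi_1(Q)=\pi_1(L)$. The quotient map $L\to L/[L,L]\cong(\C^*)^r$ is onto on fundamental groups, with finite kernel there. Consequently there is a holomorphic homomorphism $\beta:\tilde G\to\C$ that vanishes on $\exp\m$ and satisfies $\re\beta=\re h$ on $\Gamma$.

The function $\varphi=2\re(h-\beta)$ descends to a pluriharmonic weight on $G$. Evaluating it at a shortest lift of $g$ gives $\varphi(g)\le C\|\lambda_\chi\|\,|g|^2+C_\chi|g|$. Lemma \ref{exist} now gives $\kappa(\chi)\le C\|\lambda_\chi\|$. \qed

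\subsection{Approximation}

The main step is to lower the type of a function without changing its character.

\begin{proposition}\label{approx}
Suppose that $\kappa(\chi)<b$. Then every function in $\OO^\chi$ of type less than $1/t$ is a limit in $\HH_t$ of functions in $\OO^\chi$ of type less than $b$.
\end{proposition}

\begin{proof}
Fix $a_0<1/t$ exceeding the type of the given function. We may assume that $b<a_0$. Fix $b_0$ with $\kappa(\chi)<b_0<b$. For $b_0\le a\le a_0$, put
\[
\varphi_a(g)=\sup\big\{\log|V(g)|^2:V\in\OO^\chi,\ |V(x)|^2\le e^{a|x|^2}\text{ for all }x\big\}.
\]

Choose $F_0\in\OO^\chi$ of type less than $b_1$, where $b_1<b_0$, with $F_0(e)=1$. For a suitable constant $A$,
\[
|F_0(g^{-1}x)|^2\le Ce^{b_1(|g|+|x|)^2}\le e^{A(1+|g|^2)}e^{b_0|x|^2}.
\]
Therefore $-A(1+|g|^2)\le\varphi_a(g)\le a|g|^2$. The competing functions $V$ are locally equicontinuous, so $\varphi_a$ is a continuous weight. The difference $\varphi_a-\varphi_{b_0}$ is $M$-invariant. Evaluating it at a shortest element of each coset, and enlarging $A$, we get
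\begin{equation}\label{diff}
\varphi_a-\varphi_{b_0}\le A(1+|q|^2),\qquad b_0\le a\le a_0 .
\end{equation}

Fix $\varepsilon\in(0,1)$ so small that $a_1=a_0+6\varepsilon AC_0^2$ is less than $1/t$. This choice does not depend on $a$. Let $F\in\OO^\chi$ have type less than $a$, where $b_0<a\le a_0$. After multiplying $F$ by a constant, $|F|^2\le e^{\varphi_a}$. For $R\ge1$ consider the weight
\[
\varphi=(1-\varepsilon)\varphi_a+\varepsilon\varphi_{b_0}+11\varepsilon A\,R\max(\ell-R,0).
\]
By (\ref{ell}) and the inequality $R(\ell-R)\le\ell^2/4$, it has the two upper bounds
\begin{align}
\varphi(g)&\le a_1|g|^2+C,\label{up1}\\
\varphi(g)&\le\big(a-\varepsilon(a-b_0)\big)|g|^2+C_R(1+|g|),\label{up2}
\end{align}
where $C$ is independent of $R$. On the shell $2R\le|q|\le3R$, (\ref{ell}) and (\ref{diff}) give
\[
|F|^2e^{-\varphi}\le\exp\big(\varepsilon A(1+9R^2)-11\varepsilon AR^2\big)\le e^{-\varepsilon AR^2}.
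\]

Choose cutoffs $0\le\theta_R\le1$ with uniformly bounded gradients, equal to $1$ for $|q|\le2R$ and to $0$ for $|q|\ge3R$. Let $u_R$ be given by (\ref{horm}). Volume grows at most exponentially, so
\[
\delta_R:=\int_Q|u_R|^2e^{-\varphi-\psi}\,dq\le e^{CR-\varepsilon AR^2}\longrightarrow0 .
\]
By (\ref{mean}) and (\ref{up2}), the function $F_R=\theta_RF-u_R\in\OO^\chi$ has type at most $a-\varepsilon(a-b_0)$.

Next apply the mean value inequality on $\mathcal B$ to $F-F_R=(1-\theta_R)F+u_R$. Using (\ref{mean}) and (\ref{up1}) for the second term, we get
\[
|F(g)-F_R(g)|^2\le\big(\mathbf 1_{\{|g|\ge2R-1\}}+\delta_R\big)\,e^{a_1|g|^2+C(1+|g|)} .
\]
By (\ref{gauss}) and dominated convergence, $F_R\to F$ in $\HH_t$.

Thus the functions in $\OO^\chi$ of type less than $a$ have the same closure in $\HH_t$ as those of type less than $a-\frac\varepsilon2(a-b_0)$. Starting from $a=a_0$, finitely many such steps bring $a$ below $b$.
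\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)--(d)]
If $t<\tau(\chi)<s$, then $P_\chi$ is a nonzero bounded operator on $\HH_t$ that annihilates $\HH_s$. This proves (b).

For (c), Lemma \ref{average} at time $s$ shows that $\HH_s$ lies in the stated closed span. Since $t$ is regular, applying $P_\chi$ shows that $\bigcup_{r>t}\HH_r^\chi$ is dense in $\HH_t^\chi$. The elements of this union have type less than $1/t$. If $\tau(\chi)>s$, Proposition \ref{approx} with $b=1/s$ approximates them by elements of $\HH_s$. This identifies the closure. The same density shows that $\HH_t^\chi=0$ when $\tau(\chi)\le t$, which gives the last assertion of (c).

For (d), let $k_t(x)$ be the norm of evaluation at $x$ on $\HH_t$. It is finite and nonincreasing in $t$. Fix a countable dense set $S\subset G$. For all but countably many $t$, every function $k_\cdot(x)$ with $x\in S$ is continuous at $t$. Fix such a $t$, and let $\HH_{t+}$ be the closure of $\bigcup_{s>t}\HH_s$ in $\HH_t$. Its unit ball contains the unit ball of each $\HH_s$, so evaluation at $x\in S$ has the same norm on $\HH_{t+}$ as on $\HH_t$. Hence the vector representing this evaluation lies in $\HH_{t+}$. These vectors span a dense subspace of $\HH_t$, so $t$ is regular.
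\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Multiplying functions shows that $\kappa(\chi\chi')\le\kappa(\chi)+\kappa(\chi')$. By Theorem \ref{main}(a), therefore,
\[
|\kappa(\chi)-\kappa(\chi')|\le C\|\lambda_\chi-\lambda_{\chi'}\|
\]
for admissible characters. In particular, $\kappa(\chi)$ depends only on $\lambda_\chi$.

If $\Lambda=0$, every lifetime is $0$ or $\infty$. If $\Lambda$ is nonzero and discrete, then the finite values of $\kappa$ form an unbounded set with finitely many points in each bounded interval. If $\Lambda$ is not discrete, then for each $\delta>0$ there is $\chi$ with $0<\|\lambda_\chi\|<\delta$. The sequence $\kappa(\chi^j)$, $j\ge0$, starts at $0$ and tends to infinity in steps of size at most $C\delta$. So the lifetimes are dense. The remaining statements follow from Theorem \ref{main}(b) and (c).
\end{proof}

\subsection{Exceptional times}

We prove Theorem \ref{jump}. Use exponential coordinates on $H\times N\times\C$. Let $x,y,z,c,w$ be the coordinates belonging to $X,Y,Z,U_4,W$. The heat kernel measure on this group is a product measure, and it projects to the one on $G$. The manifold $G$ is $\C^6\times(\C^*)^2$.

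Write $a=j-\sqrt2\,k$ with $j,k\in\Z$, and put $t=\pi/a$. There is a character $\chi$ of $T$ with $\lambda(W)=k$ and $\lambda(Z-U_4)=a$. We show that $\HH_t^\chi\ne0$ but $\HH_s^\chi=0$ for every $s>t$. The bounded operator $P_\chi$ then shows that $t$ is exceptional.

\textit{The character is present at time $t$.} Under $\mu_t$, the coordinate $z$ has the law of
\[
\tfrac12\int_0^t(x\,dy-y\,dx)+z'_t .
\]
Here $x,y,z'$ are independent complex Brownian motions, whose real and imaginary parts have variance $t/2$ at time $t$. The real part of the first term is a difference of two independent L\'evy areas. By L\'evy's formula \cite{L}, each has characteristic function $1/\cosh(\xi t/4)$. Thus
\begin{equation}\label{levy}
\int e^{\xi\re z}\,d\mu_t=\frac{e^{\xi^2t/4}}{\cos^2(\xi t/4)},\qquad|\xi|<2\pi/t=2a .
\end{equation}

The law of $z$ is rotation-invariant, so $e^{b|z|}$ is integrable for $b<2a$. At $\xi=2a-\delta$, the right side of (\ref{levy}) is at most $C\delta^{-2}$. Multiply by $\delta^3$ and integrate over $0<\delta<2a$. Since
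\[
\int_0^{2a}\delta^3e^{-\delta\re z}\,d\delta\ge C^{-1}(1+|z|)^{-4},
\]
we find that $e^{2a\re z}(1+|z|)^{-4}$ is integrable too.

Let $E_{5/3}(\zeta)=\sum_n\zeta^n/\Gamma(1+5n/3)$ be the Mittag-Leffler function, and put $f(\zeta)=E_{5/3}(-\zeta)^2$. The standard estimates \cite[Thms. 1.5 and 1.6]{Po} give
\[
|f(\zeta)|^2\le Ce^{4|\zeta|^{3/5}}\quad(\zeta\in\C),\qquad|f(\zeta)|^2\le C(1+|\zeta|)^{-4}\quad(|\arg\zeta|\le\pi/8).
\]
The function
\[
F=e^{kw+az}f(z+c)
\]
descends to a nonzero element of $\OO^\chi$. Fix $b$ with $2a\cos(\pi/16)<b<2a$. I claim that
\begin{equation}\label{three}
|e^{az}f(z+c)|^2\le Ce^{C|c|^{3/5}}\Big(e^{b|z|}+\frac{e^{2a\re z}}{(1+|z|)^4}\Big).
\end{equation}
There are three cases.
\begin{itemize}
\item If $|\arg z|\ge\pi/16$, use $\re z\le|z|\cos(\pi/16)$ and the first bound on $f$.
\item If $|\arg z|<\pi/16$ and $|c|\le|z|\sin(\pi/16)$, then $|\arg(z+c)|\le\pi/8$ and $|z+c|\ge|z|/2$. Use the second bound on $f$.
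\item In the remaining case $|z|\le C|c|$, and the first bound gives $(1+|z|)^4|f(z+c)|^2\le Ce^{C|c|^{3/5}}$.
\end{itemize}

On $N$ we have $|c(g)|\le C(1+|g|)^3$ by (\ref{length}). So $|c|^{3/5}\le C(1+|g|)^{9/5}$, and $e^{C|c|^{3/5}}$ is integrable by (\ref{gauss}). The variables $z,c,w$ are independent and $w$ is Gaussian. Hence (\ref{three}) shows that $F\in\HH_t^\chi$.

\textit{The character is absent after time $t$.} Otherwise, after a translation, there is $F\in\OO^\chi$ with $F(e)=1$ and $|F(g)|^2\le Ce^{b|g|^2}$, where now $b<a/\pi$. Lift $F$ to $H\times N\times\C$.

Let $z=|z|e^{i\alpha}$, and let $v=(x,y)$ be any vector with $|v|^2=8|z|/\pi$. The vector $v'=e^{i\alpha}(-\bar y,\bar x)$ is orthogonal to $v$ and has the same length. The half circle
\[
\tfrac12\big((1-\cos\sigma)v-(\sin\sigma)v'\big),\qquad0\le\sigma\le\pi,
\]
runs from $0$ to $v$ and has length $\pi|v|/2$. Along it, $\frac12\int(x\,dy-y\,dx)=\frac\pi8e^{i\alpha}|v|^2=z$. Its horizontal lift therefore shows that the point $(v,z)$ of $H$ has squared distance at most $2\pi|z|$ from the identity. This holds on a whole sphere of vectors $v$, so the maximum principle in $v$ gives
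\begin{equation}\label{dido}
|F(\exp zZ)|\le Ce^{\pi b|z|}.
\end{equation}

Put $h(\zeta)=F(\exp\zeta U_4)$. By (\ref{distort}), $|h(\zeta)|\le Ce^{C|\zeta|^{2/3}}$. By (\ref{equiv}), $F(\exp\zeta Z)=e^{a\zeta}h(\zeta)$, so (\ref{dido}) gives
\[
|h(\zeta)|\le Ce^{-(a-\pi b)\zeta}\qquad(\zeta>0).
\]
The entire function $h(\zeta)h(-\zeta)$ thus has order less than one and tends to zero along the real axis. By the Phragm\'en--Lindel\"of theorem in the two half-planes, it is bounded, and hence zero. This contradicts $h(0)=1$. \qed

\medskip
The same computations verify Example \ref{reduced}. For the character with $\lambda(Z)=k\ne0$, formula (\ref{levy}) shows that $e^{kz}\in\HH_t$ for $t<\pi/|k|$. Estimate (\ref{dido}) shows that no nonzero function with this character has type less than $|k|/\pi$.

\subsection{Stratified groups}

We prove Theorem \ref{strat}. Let $D$ be the derivation equal to $j$ on $V_j$. For $r\in\C^*$, let $\delta_r$ be the automorphism acting by $r^j$ on $V_j$.

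We use Pansu's theorem \cite{Pa}, in the form given in \cite[Prop. 3.1]{BL}. If two left-invariant Riemannian metrics on $G$ induce the same quotient norm on $\g/\g_2$, then the ratio of their distances from $e$ tends to $1$ at infinity. In particular,
\begin{equation}\label{pansu}
|\delta_rg|/|g|\longrightarrow|r|\qquad(g\to\infty).
\end{equation}
This is uniform for $r$ in compact subsets of $\C^*$, because $|\delta_{r'}g|\le\|\delta_{r'/r}\|\,|\delta_rg|$.

Let $F\in\HH_t$, and write $F\circ\delta_r=\sum_jr^jp_j$, where the $p_j$ are polynomials. By (\ref{bound}), (\ref{gauss}), and (\ref{pansu}), the norms $\|F\circ\delta_r\|_t$ are bounded on each circle $|r|=\rho<1$. Cauchy's formula gives $\|p_j\|_t\le C_\rho\rho^{-j}$. So for $\sigma>0$ the function $F_\sigma=F\circ\delta_{e^{-\sigma}}$ lies in the closure of the polynomials. It remains to control $\|F_\sigma\|_t$ as $\sigma\to0$. The idea is to bound its derivative by the norm belonging to another metric.

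Choose the orthonormal basis $X_1,\dots,X_d$ so that each vector lies in $\g_2^\perp$ or in $\g_2$. For a word $\alpha=X_{k_1}\cdots X_{k_n}$, let $n_1(\alpha)$ and $n_2(\alpha)$ count the letters of the two kinds. Put $\gamma=\|D-I\|^2$. Define a second inner product by declaring the vectors
\[
e^{-1/2}X_k\quad(X_k\perp\g_2),\qquad e^{\gamma/2}X_k\quad(X_k\in\g_2)
\]
to be orthonormal. Use primes for the corresponding distance and norms.

By Pansu's theorem, $|g|'/|g|\to e^{1/2}$. With (\ref{pansu}), this gives $|\delta_{e^{-\sigma}}g|^2\le\frac12(|g|')^2+C$ for $0\le\sigma\le1$. Now use (\ref{bound}) for the original metric, and (\ref{gauss}) and (\ref{taylor}) for the new one. We obtain
\begin{equation}\label{prime}
\sum_{n=0}^\infty\frac{t^n}{n!}\sum_{|\alpha|=n}e^{\gamma n_2(\alpha)-n_1(\alpha)}|\alpha F_\sigma(e)|^2=(\|F_\sigma\|'_t)^2\le C,\qquad0\le\sigma\le1 .
\end{equation}

For $\xi\in\g^*$, let $\xi_1$ and $\xi_2$ be its restrictions to $\g_2^\perp$ and $\g_2$. Since $D-I$ maps $\g$ into $\g_2$, we have $\|\xi\circ D-\xi\|\le\sqrt\gamma\,\|\xi_2\|$. Hence
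\[
-2\re\langle\xi\circ D,\xi\rangle\le-2\|\xi\|^2+2\sqrt\gamma\,\|\xi\|\,\|\xi_2\|\le\gamma\|\xi_2\|^2-\|\xi_1\|^2 .
\]
The tensor of $n$th derivatives of $F_\sigma$ at $e$ is that of $F$, composed with $(e^{-\sigma D})^{\otimes n}$. Applying the last inequality in each of the $n$ slots gives
\begin{align*}
\frac d{d\sigma}\sum_{|\alpha|=n}|\alpha F_\sigma(e)|^2&\le\sum_{|\alpha|=n}\big(\gamma n_2(\alpha)-n_1(\alpha)\big)|\alpha F_\sigma(e)|^2\\
&\le\sum_{|\alpha|=n}e^{\gamma n_2(\alpha)-n_1(\alpha)}|\alpha F_\sigma(e)|^2 .
\end{align*}
Integrate in $\sigma$, multiply by $t^n/n!$, and sum over $n$. The terms are nonnegative, so (\ref{taylor}) and (\ref{prime}) yield
\[
\|F_\sigma\|_t^2\le\|F\|_t^2+C\sigma,\qquad0\le\sigma\le1 .
\]
Since also $F_\sigma\to F$ pointwise, it follows that $F_\sigma\to F$ in $\HH_t$. Thus the polynomials are dense. They have type zero, so every time is regular. \qed

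\end{document}
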